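\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\FR}{FillRad}
\DeclareMathOperator{\VR}{VR}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[Asymptotically sharp filling radius bounds]{Asymptotically sharp filling radius bounds under positive Ricci curvature and along the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
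We determine the optimal asymptotic constant in the upper bound for the filling radius under a lower bound on Ricci curvature. A closed $n$-manifold with $\Ric\geq n-1$ has filling radius at most $\pi/4+O(\sqrt{(\log n)/n})$, and the round sphere shows that $\pi/4$ cannot be lowered. Our main result is an estimate for the rate at which the filling radius can decrease along a super Ricci flow. As a first application, the bound $\pi/4+o(1)$ holds for the Bakry--\'Emery Ricci tensor, with no assumption on the weight. As a second application, it holds for every metric with $\scal\geq n(n-1)$ whose Ricci flow loses all its volume at the first singular time. For these classes of metrics, the sharp form of Gromov's filling radius conjecture is therefore true up to a factor $1+o(1)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Positive curvature forces a Riemannian manifold to be small, and the unit sphere is usually the largest example. A measure of size which remains meaningful under weak curvature conditions is Gromov's filling radius~\cite{Gro83}. The sphere is known to maximize it under a lower bound on sectional curvature. Under a lower bound on Ricci or scalar curvature the optimal constant is unknown. In this paper we find its limit as the dimension grows, for Ricci curvature in general and for scalar curvature under a hypothesis on the Ricci flow.

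Throughout, $M$ is a closed connected smooth manifold of dimension $n\geq2$. Homology has coefficients in $\mathbb Z$ if $M$ is orientable, and in $\mathbb Z/2$ otherwise.

\subsection{The sharp filling radius problem}

Let $g$ be a Riemannian metric on $M$ with distance function $d$. The map $\iota(x)=d(x,\cdot)$ embeds $M$ isometrically in $L^\infty(M)$. Denote by $U_r$ the open $r$-neighborhood of $\iota(M)$. The \emph{filling radius} is
\[
 \FR(M,g)=\inf\{r>0\mid \iota_*[M]=0\text{ in }H_n(U_r)\}.
\]
Katz~\cite{Kat83} proved that $\FR(M,g)\leq\frac13\diam(M,g)$, and that the unit sphere satisfies
\begin{equation}\label{E:sphere}
 \FR(S^n)=\frac12\arccos\Bigl(-\frac1{n+1}\Bigr)=\frac\pi4+\frac1{2n}+O(n^{-2}).
\end{equation}
Wilhelm~\cite{Wil92} showed that $\FR(M,g)\leq\FR(S^n)$ if the sectional curvature of $g$ is at least one. Gromov conjectured that the much weaker condition $\scal_g\geq n(n-1)$ bounds the filling radius in terms of $n$ alone; see~\cite{Gro83,Gro23}. Such a bound follows from the Urysohn width theorem recently announced in~\cite{Ope26}. The sharp form of the problem is the following.

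\begin{question}\label{Q:sharp}
Does $\scal_g\geq n(n-1)$ imply $\FR(M,g)\leq\FR(S^n)$? Does $\Ric_g\geq(n-1)g$ imply it?
\end{question}

\begin{remark}
Wilhelm's argument rests on triangle comparison, which is not available for Ricci curvature. When $\Ric_g\geq(n-1)g$, the best earlier bound that we know of is $\pi/3$. It comes from the theorems of Katz and Myers, and exceeds~\eqref{E:sphere} by a factor tending to $4/3$.
\end{remark}

\subsection{Ricci curvature}

For a metric space $Y$ and $r>0$, the \emph{Vietoris--Rips complex} $\VR(Y;r)$ is the simplicial complex whose simplices are the nonempty finite subsets of $Y$ of diameter less than $r$.

\begin{thmx}\label{T:Ricci}
Suppose $\Ric_g\geq(n-1)g$, and let $k\geq0$ be an integer. Then $\VR(M;r)$ is $k$-connected for every
\[
 r>\frac\pi2+\arccos\bigl((k+1)^{-1/(n-1)}\bigr).
\]
Moreover,
\begin{equation}\label{E:Ricci}
 \FR(M,g)\leq\frac\pi4+\frac12\arccos\bigl((n+1)^{-1/(n-1)}\bigr)
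 \leq\frac\pi4+\sqrt{\frac{\log(n+1)}{2(n-1)}}.
\end{equation}
\end{thmx}

\begin{remark}
By~\eqref{E:sphere} and~\eqref{E:Ricci}, the supremum of the filling radius over closed $n$-manifolds with $\Ric\geq n-1$ converges to $\pi/4$ as $n\to\infty$. The first bound in~\eqref{E:Ricci} is less than $\pi/3$ for all $n\geq24$.
\end{remark}

\begin{remark}
The proof combines volume comparison with a connectivity criterion for clique complexes due to Meshulam~\cite{Mes01} and Kahle~\cite{Kah09}. Adams, Bush and Virk~\cite{ABV24} applied this criterion to Vietoris--Rips complexes of round spheres.
\end{remark}

\subsection{Super Ricci flows}

A smooth family of metrics $g_t$ on $M$ is a \emph{super Ricci flow} if $\partial_tg_t\geq-2\Ric_{g_t}$; see~\cite{MT10}. Following Bamler~\cite{Bam20}, set
\[
 H_n=\frac{(n-1)\pi^2}{2}+4 .
\]
Our main result limits how fast the filling radius can decrease along such a flow. It needs no other assumption on the curvature.

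\begin{thmx}\label{T:flow}
Let $(g_t)_{t\in[0,T]}$ be a super Ricci flow on $M$. Then
\begin{equation}\label{E:flow}
 \FR(M,g_0)\leq\sqrt{\FR(M,g_T)^2+\tfrac14H_nT}+\sqrt{2T\log(8n+8)}.
\end{equation}
\end{thmx}

\begin{remark}
Consider the shrinking sphere $g_t=(1-2(n-1)t)g_{S^n}$. By~\eqref{E:sphere}, the ratio of the two sides of~\eqref{E:flow} tends to one as $n\to\infty$, uniformly in $T<1/(2(n-1))$. Hence the coefficient $H_n/4$ is asymptotically optimal.
\end{remark}

To state the applications, put
\[
 R_n=\sqrt{\frac{\pi^2}{16}+\frac1{2(n-1)}}+\sqrt{\frac{\log(8n+8)}{n-1}}
 =\frac\pi4+O\Bigl(\sqrt{\frac{\log n}{n}}\Bigr).
\]

\begin{thmx}\label{T:BE}
Suppose $\Ric_g+\frac12\mathcal L_Xg\geq(n-1)g$ for some smooth vector field $X$. Then $\FR(M,g)\leq R_n$.
\end{thmx}

\begin{remark}
For $X=\nabla f$, the hypothesis is a lower bound on the Bakry--\'Emery tensor $\Ric_g+\nabla^2f$. It holds, after scaling, for every compact shrinking Ricci soliton. In this setting the usual diameter and volume comparison theorems involve bounds on $f$ or $X$; see~\cite{WW09}. The estimate of Theorem~\ref{T:BE} does not depend on $X$.
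\end{remark}

We say that $g$ has \emph{extinction time} $T<\infty$ if the Ricci flow starting at $g$ is smooth on $[0,T)$ and $\vol(M,g_t)\to0$ as $t\to T$.

\begin{thmx}\label{T:scalar}
Suppose $g$ has extinction time $T$. Then
\begin{equation}\label{E:extinction}
 \FR(M,g)\leq R_n\sqrt{2(n-1)T}.
\end{equation}
If in addition $\scal_g\geq n(n-1)$, then $\FR(M,g)\leq R_n$.
\end{thmx}

\begin{corx}\label{C:PIC1}
Let $n\geq4$. Suppose that $(M,g)\times\mathbb R$ has positive isotropic curvature and that $\scal_g\geq n(n-1)$. Then $\FR(M,g)\leq R_n$.
\end{corx}

\begin{remark}
The corollary covers all metrics with positive curvature operator and $\scal_g\geq n(n-1)$. Such metrics can have arbitrarily large diameter. The round sphere satisfies the hypotheses of Theorems~\ref{T:BE} and~\ref{T:scalar} and of Corollary~\ref{C:PIC1}, so the limit $\pi/4$ is optimal in each of them.
\end{remark}

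\begin{remark}
Our results fall short of a full answer to Question~\ref{Q:sharp} in two respects. They do not give the exact constant~\eqref{E:sphere} in any fixed dimension. In the scalar curvature case, they do not apply when the Ricci flow becomes singular before its volume vanishes.
\end{remark}

Section~\ref{S:Rips} collects the facts on Vietoris--Rips complexes that we need and contains the proof of Theorem~\ref{T:Ricci}. In Section~\ref{S:measures} we turn families of concentrated probability measures into fillings. In Section~\ref{S:flow} we apply this to heat kernels and prove the remaining results.

\section{Fillings and Vietoris--Rips complexes}\label{S:Rips}

Subsection~\ref{SS:Rips} relates the filling radius to Vietoris--Rips complexes, and Subsection~\ref{SS:criterion} gives the connectivity criterion. This material is known, and we include proofs to fix the constants. Theorem~\ref{T:Ricci} is deduced in Subsection~\ref{SS:proofA}.

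\subsection{Two descriptions of the filling radius}\label{SS:Rips}

The next two lemmas go back to~\cite{Gro83,Kat83}; a systematic account is in~\cite{LMO24}. Call a triangulation of $M$ \emph{$r$-fine} if its simplices have diameter less than $r/2$. For such a triangulation, the inclusion of the vertex set in $M$ defines a simplicial map
\[
 \kappa\colon M\to\VR(M;r).
\]

\begin{lemma}\label{L:upper}
If $\kappa_*[M]=0$ in $H_n(\VR(M;r))$ for some $r$-fine triangulation, then $\FR(M,g)\leq r/2$.
\end{lemma}

\begin{proof}
For a simplex $\sigma$ of $\VR(M;r)$, define
\[
 m_\sigma=\frac12\Bigl(\max_{y\in\sigma}d(y,\cdot)+\min_{y\in\sigma}d(y,\cdot)\Bigr)\in L^\infty(M).
\]
Then $\|m_\sigma-\iota(y)\|_\infty\leq\frac12\diam\sigma<r/2$ for every $y\in\sigma$. Let $\Theta\colon\VR(M;r)\to L^\infty(M)$ send the barycenter of $\sigma$ to $m_\sigma$ and be affine on the simplices of the barycentric subdivision.

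Such a simplex is given by a chain $\sigma_0\subset\dots\subset\sigma_j$. For any $y\in\sigma_0$, it is mapped by $\Theta$ into the open ball of radius $r/2$ about $\iota(y)$. So $\Theta$ takes values in $U_{r/2}$. If $\kappa(x)$ lies in the interior of this simplex, then $x$ and $y$ belong to a common simplex of the triangulation, and $\iota(x)$ lies in the same ball. Hence the linear homotopy from $\Theta\circ\kappa$ to $\iota$ stays in $U_{r/2}$. It follows that $\iota_*[M]=\Theta_*\kappa_*[M]=0$.
\end{proof}

A \emph{filling complex} is a finite simplicial complex $K$ of dimension at most $n+1$ which contains a triangulation of $M$ as a subcomplex, and in which $[M]$ is null-homologous.

\begin{lemma}\label{L:lower}
Suppose $\FR(M,g)<r/2$. Then there are a filling complex $K$, inducing an $r$-fine triangulation of $M$, and a map $p$ from the vertices of $K$ to $M$ such that
\begin{enumerate}
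\item $p(v)=v$ for every vertex $v\in M$;
\item $d(p(v),p(w))<r$ whenever $v$ and $w$ are adjacent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,r/2)$ such that $\iota_*[M]=0$ in $U_{r/2-\delta}$. Take a simplicial complex containing $M$, with a weak equivalence $F$ to $U_{r/2-\delta}$ that extends $\iota$. A finite subcomplex $K$ of its $(n+1)$-skeleton is then a filling complex. Subdivide $K$ until the image under $F$ of every simplex has diameter less than $\delta$. For each vertex $v\notin M$, choose $p(v)\in M$ with $\|F(v)-\iota(p(v))\|_\infty<r/2-\delta$. Since $\iota$ is isometric, the triangle inequality gives~(2).
\end{proof}

\subsection{A connectivity criterion}\label{SS:criterion}

As usual, $(-1)$-connected means nonempty, and $j$-connectedness is no condition for $j<-1$. We use the nerve theorem in the following form~\cite[Theorem~10.6]{Bjo95}. Let a simplicial complex be the union of finitely many subcomplexes, and suppose that every nonempty intersection of $j\geq1$ of them is $(k-j+1)$-connected. Then the complex is $k$-connected if and only if the nerve of the cover is.

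\begin{lemma}[\cite{Mes01,Kah09}]\label{L:criterion}
Let $k\geq-1$, and let $Y$ be a nonempty metric space. Suppose that any $2k+2$ points of $Y$, not necessarily distinct, lie in an open ball of radius $r$ centered at a point of $Y$. Then $\VR(Y;r)$ is $k$-connected.
\end{lemma}

\begin{proof}
We argue by induction, the case $k=-1$ being clear. Let $k\geq0$. A map from a sphere of dimension at most $k$ has image in $\VR(A;r)$ for some finite set $A\subset Y$. For $a\in A$, the complex $Z_a=\VR(B(a,r);r)$ is a cone with apex $a$. The union $Z$ of the $Z_a$ contains $\VR(A;r)$, so it suffices to show that $Z$ is $k$-connected.

Let $a_1,\dots,a_j\in A$, with $2\leq j\leq k+2$. Then
\[
 Z_{a_1}\cap\dots\cap Z_{a_j}=\VR(Y';r),\qquad Y'=B(a_1,r)\cap\dots\cap B(a_j,r).
\]
Since $j\leq2k+2$, the set $Y'$ is nonempty. Any $2k+2-j$ points of $Y'$ lie, together with the $a_i$, in an open ball of radius $r$, and the center of this ball belongs to $Y'$. As $2k+2-j\geq2(k-j+1)+2$, the induction hypothesis shows that $\VR(Y';r)$ is $(k-j+1)$-connected.

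The nerve of the cover contains the $(k+1)$-skeleton of the simplex on $A$, so it is $k$-connected. By the nerve theorem, so is $Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Ricci}}\label{SS:proofA}

Write $r=\pi/2+s$. If $r>\pi$, then $\VR(M;r)$ is a full simplex by Myers' theorem. So assume $0<s\leq\pi/2$. For $0\leq u\leq\pi/2-s$ we have $\cos(s+u)\leq\cos s\cos u$. By the Bishop--Gromov inequality, every $y\in M$ therefore satisfies
\[
 \frac{\vol(M\setminus B(y,r))}{\vol(M)}
 \leq\frac{\int_s^{\pi/2}\cos^{n-1}u\,\dd u}{2\int_0^{\pi/2}\cos^{n-1}u\,\dd u}
 \leq\frac12\cos^{n-1}s<\frac1{2k+2}.
\]
Thus any $2k+2$ open balls of radius $r$ have a common point. By Lemma~\ref{L:criterion}, $\VR(M;r)$ is $k$-connected.

For $k=n$, the map $\kappa$ is null-homotopic, and Lemma~\ref{L:upper} gives the first inequality in~\eqref{E:Ricci}. The second follows from $\cos s\leq e^{-s^2/2}$ on $[0,\pi/2]$.\qed

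\section{Filling by concentrated measures}\label{S:measures}

The proof of Theorem~\ref{T:Ricci} uses a single measure, most of which lies near every point of $M$. Such a measure cannot exist when the diameter is large. We replace it by a family of measures, each of which is only required to lie mostly near itself. Spaces of probability measures have been used as models for Vietoris--Rips complexes in~\cite{AAF18,AMMW24}. The point of the next proposition is that distant pairs of mass of order $1/n$ can be discarded with no loss in the scale.

\begin{proposition}\label{P:measures}
Let $K$ be a filling complex. Let $(\nu_z)_{z\in K}$ be a weakly continuous family of Borel probability measures on $M$ with $\nu_x=\delta_x$ for $x\in M$. Suppose there are constants $r>0$ and $q<1/(8n+8)$ such that
\begin{equation}\label{E:concentrated}
 (\nu_z\otimes\nu_z)\{(y,y')\mid d(y,y')\geq r\}\leq q,\qquad z\in K.
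\end{equation}
Then $\FR(M,g)\leq r/2$.
\end{proposition}

\begin{proof}
Set $m=2n+2$. Since $4mq<1$, we can choose $\eta>0$ with
\begin{equation}\label{E:eta}
 \tfrac12+m\eta+2mq<1.
\end{equation}
Fix $r'>r$ and a continuous function $\chi\colon[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,r]$ and $\chi=1$ on $[r',\infty)$. Define
\[
 a(z,y)=\int_M\chi(d(y,y'))\,\dd\nu_z(y'),\qquad (z,y)\in K\times M.
\]
This function is continuous on a compact space. After subdividing $K$, we may assume that the induced triangulation of $M$ is $r'$-fine and that
\begin{equation}\label{E:osc}
 |a(z,y)-a(z',y)|<\eta
\end{equation}
for all $y\in M$ and all $z,z'$ in a common simplex.

For a vertex $v$ and a simplex $\sigma$ of $K$, set
\[
 G_v=\Bigl\{y\in M\Bigm| a(v,y)<\frac1{2m}\Bigr\},\qquad
 G_\sigma=\bigcup_{v\text{ a vertex of }\sigma}G_v .
\]
By~\eqref{E:concentrated}, the integral of $a(v,\cdot)$ with respect to $\nu_v$ is at most $q$. Markov's inequality gives
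\begin{equation}\label{E:Markov}
 \nu_v(M\setminus G_v)\leq2mq.
\end{equation}
In particular, the sets $G_v$ are nonempty.

We claim that $\VR(G_\sigma;r')$ is $n$-connected. Let $y_1,\dots,y_m\in G_\sigma$, and fix a vertex $v$ of $\sigma$. By~\eqref{E:osc},
\[
 \nu_v\bigl(M\setminus B(y_i,r')\bigr)\leq a(v,y_i)<\frac1{2m}+\eta,\qquad i=1,\dots,m.
\]
Together with~\eqref{E:eta} and~\eqref{E:Markov}, this shows that $G_v\cap\bigcap_iB(y_i,r')$ has positive $\nu_v$-measure. Any point of this set lies in $G_\sigma$ and has distance less than $r'$ from all the $y_i$. The claim follows from Lemma~\ref{L:criterion}.

We now construct a continuous map $F\colon K\to\VR(M;r')$ such that
\begin{equation}\label{E:carrier}
 F(\sigma)\subset\VR(G_\sigma;r')\qquad\text{for every simplex }\sigma.
\end{equation}
On $M$ we take $F=\kappa$. This satisfies~\eqref{E:carrier}, because a vertex $v\in M$ has $a(v,v)=0$ and so lies in $G_v$. Every other vertex $v$ is sent to an arbitrary point of $G_v$. Suppose $F$ is defined on the boundary of a simplex $\sigma$. Since $G_\tau\subset G_\sigma$ for all faces $\tau$ of $\sigma$, it maps this boundary into $\VR(G_\sigma;r')$. This complex is $n$-connected and $\dim\sigma\leq n+1$, so $F$ extends over $\sigma$ as required.

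Since $[M]$ vanishes in $H_n(K)$ and $F$ extends $\kappa$, we have $\kappa_*[M]=0$. Lemma~\ref{L:upper} gives $\FR(M,g)\leq r'/2$. Finally, let $r'\to r$.
\end{proof}

\section{The filling radius along a super Ricci flow}\label{S:flow}

In Subsection~\ref{SS:heat} we estimate the distance between two independent points drawn from heat kernels. In Subsection~\ref{SS:proofB} we combine this estimate with Proposition~\ref{P:measures} to prove Theorem~\ref{T:flow}. The applications are derived in Subsection~\ref{SS:applications}.

\subsection{A two-point estimate for the heat kernel}\label{SS:heat}

Let $(g_t)_{t\in[0,T]}$, $T>0$, be a super Ricci flow with distance functions $d_t$. For $f\in C^0(M)$, let $u_f$ be the solution of $\partial_tu=\Delta_{g_t}u$ with $u(\cdot,0)=f$. By the maximum principle, the formula
\[
 \int_Mf\,\dd\nu_{x,t}=u_f(x,t)
\]
defines probability measures $\nu_{x,t}$. They depend weakly continuously on $(x,t)\in M\times[0,T]$, and $\nu_{x,0}=\delta_x$.

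On $M\times M$ we use the product metric $g_t\oplus g_t$ and write $\Box=\partial_t-\Delta_x-\Delta_y$. For $F\in C^0(M\times M)$, the function
\[
 (x,y,t)\mapsto\int F\,\dd(\nu_{x,t}\otimes\nu_{y,t})
\]
is the solution of $\Box u=0$ with initial value $F$. Indeed, this is clear when $F$ is a product of functions of one variable, and the general case follows by uniform approximation.

\begin{proposition}\label{P:tail}
Let $x,y\in M$ and $t\in[0,T]$, and suppose $d_t(x,y)\leq\rho$. Then, for every $b>0$,
\[
 (\nu_{x,t}\otimes\nu_{y,t})\Bigl\{d_0\geq\sqrt{\rho^2+H_nT}+b\Bigr\}\leq e^{-b^2/(8T)}.
\]
\end{proposition}

This is a variant of the concentration estimates of Hein and Naber~\cite{HN14} and Bamler~\cite{Bam20}. We derive it from the following inequality of Bamler~\cite[Section~3]{Bam20}, whose proof we recall.

\begin{lemma}[Bamler]\label{L:barrier}
Let $P=(x_0,y_0,t_0)\in M\times M\times(0,T]$. Near $P$ there is a smooth function $E(x,y,t)\geq d_t(x,y)^2$ such that, at $P$,
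\[
 E=d_{t_0}(x_0,y_0)^2,\qquad |\nabla E|^2=8E,\qquad \Box E\geq-H_n .
\]
\end{lemma}

\begin{proof}
Geodesics, parallel transport and curvature refer to $g_{t_0}$. Let $\gamma\colon[0,1]\to M$ be a minimizing geodesic from $x_0$ to $y_0$, of length $\ell\geq0$. Choose a parallel orthonormal frame $e_1,\dots,e_n$ along $\gamma$ with $\gamma'=\ell e_1$. For $v,w\in\mathbb R^n$, set
\[
 V(s)=\bigl((1-s)v_1+sw_1\bigr)e_1+\sum_{i=2}^n\Bigl(v_i\cos\frac{\pi s}2+w_i\sin\frac{\pi s}2\Bigr)e_i.
\]
The curve $c(s)=\exp_{\gamma(s)}V(s)$ joins the point $x$ with normal coordinates $v$ about $x_0$ to the point $y$ with normal coordinates $w$ about $y_0$. For small $v$ and $w$, define
\[
 E(x,y,t)=\int_0^1|c'(s)|^2_{g_t}\,\dd s.
\]
Then $E\geq d_t^2$, with equality at $P$. By the first variation formula, the spatial differential of $E$ at $P$ is $2\ell(\dd w_1-\dd v_1)$. Hence $|\nabla E|^2=8\ell^2$ there.

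The variation is through geodesics, so the second derivative of $E$ at $P$ in the direction $(v,w)$ is
\[
 2\int_0^1\bigl(|V'|^2-\langle R(V,\gamma')\gamma',V\rangle\bigr)\,\dd s .
\]
Sum this over the $2n$ coordinate directions. The directions $v_1$ and $w_1$ contribute $2$ each. For each of the other $2(n-1)$ directions, the term $|V'|^2$ contributes $\pi^2/4$. Since $\cos^2+\sin^2=1$, we obtain
\[
 (\Delta_x+\Delta_y)E=H_n-2\int_0^1\Ric(\gamma',\gamma')\,\dd s
\]
at $P$. On the other hand,
\[
 \partial_tE=\int_0^1(\partial_tg_t)(\gamma',\gamma')\,\dd s\geq-2\int_0^1\Ric(\gamma',\gamma')\,\dd s
\]
at $P$. Subtracting gives $\Box E\geq-H_n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:tail}]
Fix $\beta,\varepsilon>0$. Let $u$ solve $\Box u=0$ with initial value $e^{\beta d_0}$, and set
\[
 \Phi(\xi,t)=\exp\Bigl(\beta\sqrt{\xi+H_nt+\varepsilon}+(2\beta^2+\varepsilon)t\Bigr),\qquad \xi\geq0.
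\]
We claim that $u<\Phi(d_t^2,t)$ on $M\times M\times[0,T]$. This holds at $t=0$. If it fails, there is a first time $t_0>0$ at which equality occurs, say at $P=(x_0,y_0,t_0)$. Let $E$ be given by Lemma~\ref{L:barrier}. Since $\Phi$ is increasing in $\xi$, the function $\Phi(E,t)-u$ is nonnegative near $P$ for $t\leq t_0$. It vanishes at $P$, so $\Box\,\Phi(E,t)\leq0$ at $P$.

Now put $S=\sqrt{E+H_nt+\varepsilon}$. At $P$, Lemma~\ref{L:barrier} gives
\[
 \Box S=\frac{\Box E+H_n}{2S}+\frac{|\nabla E|^2}{4S^3}\geq0,
 \qquad
 |\nabla S|^2=\frac{2E}{S^2}\leq2 .
\]
Therefore
\[
 \Box\,\Phi(E,t)=\Phi(E,t)\bigl(\beta\,\Box S+2\beta^2+\varepsilon-\beta^2|\nabla S|^2\bigr)>0
\]
at $P$. This contradiction proves the claim.

Letting $\varepsilon\to0$, we find for $x,y,t$ as in the statement that
\[
 \int e^{\beta d_0}\,\dd(\nu_{x,t}\otimes\nu_{y,t})\leq\exp\Bigl(\beta\sqrt{\rho^2+H_nT}+2\beta^2T\Bigr).
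\]
By Markov's inequality, the measure to be estimated is at most $\exp(-\beta b+2\beta^2T)$. It remains to take $\beta=b/(4T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:flow}}\label{SS:proofB}

We may assume $T>0$. Choose
\[
 \rho>2\FR(M,g_T)\qquad\text{and}\qquad b>\sqrt{8T\log(8n+8)}.
\]
Apply Lemma~\ref{L:lower} to $(M,g_T)$ at scale $\rho$, obtaining a filling complex $K'$ and a map $p$. For a point $z\in K'$ with barycentric coordinates $\lambda_v(z)$, set
\[
 \mu_z=\sum_v\lambda_v(z)\,\nu_{p(v),T}.
\]
Form
\[
 K=\bigl(M\times[0,T+1]\bigr)\cup K'
\]
by gluing $M\times\{T+1\}$ to $M\subset K'$, and identify $M$ with $M\times\{0\}$. After triangulating the cylinder, $K$ is a filling complex. Define
\[
 \nu_z=
 \begin{cases}
  \nu_{x,t}, & z=(x,t),\quad 0\leq t\leq T,\\
  (1-s)\,\nu_{x,T}+s\,\mu_x, & z=(x,T+s),\quad 0\leq s\leq1,\\
  \mu_z, & z\in K'.
 \end{cases}
\]
This family is weakly continuous and equals $\delta_x$ at $(x,0)$.

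Each $\nu_z$ is a finite convex combination of measures $\nu_{x_i,t}$ with a common time $t\leq T$ and with $d_t(x_i,x_j)\leq\rho$ for all $i,j$. In the first case there is only one point $x_i$. In the second case the $x_i$ lie in one simplex of a triangulation that is $\rho$-fine for $g_T$. In the third case we use part~(2) of Lemma~\ref{L:lower}.

Consequently $\nu_z\otimes\nu_z$ is a convex combination of measures to which Proposition~\ref{P:tail} applies. So~\eqref{E:concentrated} holds for the metric $g_0$, with
\[
 r=\sqrt{\rho^2+H_nT}+b\qquad\text{and}\qquad q=e^{-b^2/(8T)}<\frac1{8n+8}.
\]
Proposition~\ref{P:measures} yields $\FR(M,g_0)\leq r/2$. Letting $\rho$ and $b$ decrease to their lower bounds gives~\eqref{E:flow}.\qed

\subsection{Applications}\label{SS:applications}

For every $T\geq0$, the definitions of $H_n$ and $R_n$ give
\begin{equation}\label{E:Rn}
 \sqrt{\tfrac14H_nT}+\sqrt{2T\log(8n+8)}=R_n\sqrt{2(n-1)T}.
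\end{equation}

\begin{proof}[Proof of Theorem~\ref{T:BE}]
Set $c(t)=1-2(n-1)t$ for $0\leq t<1/(2(n-1))$. Let $\varphi_t$ be the flow of the time-dependent vector field $X/c(t)$, with $\varphi_0=\mathrm{id}$, and put $g_t=c(t)\varphi_t^*g$. Then
\[
 \partial_tg_t=\varphi_t^*\bigl(\mathcal L_Xg-2(n-1)g\bigr)\geq-2\varphi_t^*\Ric_g=-2\Ric_{g_t}.
\]
Thus $g_t$ is a super Ricci flow starting at $g$. Moreover, $\FR(M,g_t)=\sqrt{c(t)}\,\FR(M,g)$. Apply Theorem~\ref{T:flow}, let $T\to1/(2(n-1))$, and use~\eqref{E:Rn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:scalar}]
Gromov~\cite{Gro83} proved that $\FR(M,h)\leq C_n\vol(M,h)^{1/n}$ for every metric $h$, where $C_n$ depends only on $n$. Hence $\FR(M,g_t)\to0$ as $t\to T$. Apply Theorem~\ref{T:flow} on $[0,t]$ and let $t\to T$. By~\eqref{E:Rn}, this gives~\eqref{E:extinction}.

Along the Ricci flow,
\[
 (\partial_t-\Delta)\scal=2|\Ric|^2\geq\frac2n\scal^2 .
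\]
If $\scal_g\geq n(n-1)$, the maximum principle gives $\scal_{g_t}\geq n(n-1)/(1-2(n-1)t)$ for $t<\min\{T,1/(2(n-1))\}$. Therefore $2(n-1)T\leq1$, and the second assertion follows from~\eqref{E:extinction}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:PIC1}]
Brendle~\cite{Bre08} proved that, if $n\geq4$ and $(M,g)\times\mathbb R$ has positive isotropic curvature, then the Ricci flow starting at $g$ has a finite maximal time $T$, and $g_t/(2(n-1)(T-t))$ converges smoothly to a metric of constant curvature one. In particular $\vol(M,g_t)\to0$, so Theorem~\ref{T:scalar} applies.
\end{proof}

\end{document}
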